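\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Global stability and blow up for \\ anisotropic systems of wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the trivial solution of Anderson's anisotropic model system is globally stable if and only if the two light cones are nowhere tangent. This holds for the cubic system in $2+1$ dimensions and for its quadratic analogue in $3+1$ dimensions. In $2+1$ dimensions, we prove stability for general quasilinear cubic systems with any number of pairwise transversal cones, and for data which are small in an unweighted space $W^{N,1}$. A null condition is imposed only on terms whose factors share a cone, and only at covectors which are also null for the wave being forced. An example shows that this condition cannot be omitted. The proofs use bilinear spacetime $L^1$ estimates, the scaling vector field, and power series with nonnegative coefficients.
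\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns small solutions of systems of wave equations whose components have different light cones. Fix $\lambda_1,\dots,\lambda_n>0$, and set $\Box=-\partial_t^2+\sum\partial_i^2$ and $\Box'=-\partial_t^2+\sum\lambda_i^{-2}\partial_i^2$. The basic examples are
\begin{align}
\Box\psi&=(\partial_t\psi)^2\partial_t\phi, & \Box'\phi&=(\partial_t\phi)^2\partial_t\psi && (n=2), \label{eq:model2}\\
\Box\psi&=\partial_t\psi\,\partial_t\phi, & \Box'\phi&=\partial_t\psi\,\partial_t\phi && (n=3). \label{eq:model3}
\end{align}
Both are critical for the linear decay rate $t^{-(n-1)/2}$. The cones are tangent exactly when some $\lambda_i$ equals $1$.

Anderson \cite{And} proved global stability for systems like \eqref{eq:model2} when the cones cross transversally and the data are compactly supported. He expected blow up when $\lambda_1=1$. He also asked about data without compact support, about more than two cones, and about quadratic systems in $3+1$ dimensions. We answer these questions.

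\begin{theorem}[rough version of the main results]\label{thm:rough}
For each of \eqref{eq:model2} and \eqref{eq:model3}, the trivial solution is globally stable under small Schwartz perturbations if and only if $\lambda_i\ne1$ for every $i$. If some $\lambda_i=1$, there are data of size $\epsilon$ whose solution blows up before time $\exp(C\epsilon^{-2})$ for \eqref{eq:model2}, and before time $\exp(C\epsilon^{-1})$ for \eqref{eq:model3}.
\end{theorem}

The precise statements are more general. Theorem~\ref{thm:2d} treats quasilinear cubic systems in $2+1$ dimensions, with no weights on the data. Theorem~\ref{thm:3d} treats quasilinear quadratic systems in $3+1$ dimensions. Theorem~\ref{thm:blow} contains the blow up statements. It also exhibits a second instability, which needs no tangency: the system
\begin{equation}\label{eq:cross}
-\Box\psi=(\partial_t\phi)^3,\qquad -\Box'\phi=(\partial_t\psi)^3\qquad(n=2)
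\end{equation}
has arbitrarily small solutions that blow up whenever the cones cross.

The rest of the introduction discusses earlier work, the methods, and what remains open. Section~\ref{sec:linear} proves the geometric and bilinear estimates. Sections~\ref{sec:2d} and \ref{sec:3d} prove stability, and Section~\ref{sec:blow} proves blow up.

\subsection{Anisotropic wave equations and related results}
For a single cone in $3+1$ dimensions, quadratic terms can cause blow up (John \cite{Joh81}), while the null condition gives global stability (Klainerman \cite{Kla86}, Christodoulou \cite{Chr86}). Isotropic systems with several speeds still commute with rotations and scaling. This was exploited by Klainerman--Sideris \cite{KS}, and global results were proved by Hoshiga--Kubo \cite{HK} for $n=2$ and by Yokoyama \cite{Yok} for $n=3$.

Rotations are lost in the anisotropic case. Liess \cite{Lie} treated crystal optics with nonlinearities of high order. The first result at the critical order is that of Anderson \cite{And}, who combined bilinear energy estimates with the scaling field $S=t\partial_t+x\cdot\nabla$. Wang \cite{Wang} proved stability for a semilinear quadratic system in $3+1$ dimensions whose cones are tangent along one axis. He assumed a null structure along that axis, and Theorem~\ref{thm:rough} shows that some such assumption is needed. Klainerman--Wang \cite{KW} proved decay estimates using only $S$ and translations, and they deduced stability for semilinear cubic systems in $3+1$ dimensions. To our knowledge, neither the transversal quadratic problem nor blow up for distinct tangent cones has been treated before.

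\subsection{Proving decay using bilinear $L^1$ estimates}
By Duhamel's formula, a wave is a superposition of translated light cones, with total mass given by the spacetime $L^1$ norm of its source. When $n=2$, the product of two such cone-shaped waves of transversal types is integrable in spacetime up to logarithms, wherever the vertices lie. The same is true of a null form of two waves of one type. A third factor of size $t^{-1/2}$ then gives an integrable source, so the argument closes without weighted vector fields. Interactions of cones with different vertices were studied by Anderson--Pasqualotto \cite{AP}, and the gain from transversality is central to \cite{And}.

A cubic term whose factors share a cone has no such gain. It does, however, solve a div--curl system whose right hand side consists of null forms. This lets us remove it by a normal form, in the spirit of Shatah \cite{Sha}.

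When $n=3$ there is no third factor, and we use $S$ instead. The key input is the observation of Klainerman--Wang \cite{KW} that control of $S$ makes the wave equation degenerate elliptic inside the cone. They also note that iterating this should give almost a full power of decay away from the cone. We carry out such an iteration in $L^\infty$, and combine it with volume bounds for intersections of cones.

\subsection{Proving blow up using power series}
The nonlinearities above have no sign. We create one by constructing solutions which, in a half space, are power series in $\epsilon e^t$ with nonnegative coefficients. By Pringsheim's theorem, such a series converges for as long as the solution is smooth. We then bound the coefficients from below by an iteration of the kind introduced by John \cite{Joh79}. Positivity was used in a related way, on the Fourier side, by Montgomery-Smith \cite{MS}.

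\subsection{Related directions}
Three questions are left open.
\begin{enumerate}
\item When $n=3$, we keep a restriction already present in \cite{And}: every term in an equation contains a wave with the cone of that equation. We remove this restriction only when $n=2$.
\item We do not determine which null conditions restore stability for tangent cones.
\item The data in Theorem~\ref{thm:blow} decay exponentially, but they are not supported in a fixed ball. For data in a fixed ball, we prove blow up only for a simpler system (Proposition~\ref{prop:simple}).
\end{enumerate}

\section{Linear and bilinear estimates}\label{sec:linear}

\subsection{Notation}
We write $p=(t,x)$ and $q=(s,y)$ for spacetime points, $\partial$ for the spacetime gradient, $\nabla$ for the spatial gradient, and $\jb{z}=(1+|z|^2)^{1/2}$. The indices $\alpha,\beta$ run from $0$ to $n$, and $\sigma$ is a multi-index. For a positive definite symmetric matrix $a$ and a covector $\zeta=(\tau,\xi)$, put
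\[
\Box_a=-\partial_t^2+a^{ij}\partial_i\partial_j,\quad \Lambda_a(\xi)=(a\xi\cdot\xi)^{1/2},\quad g_a(\zeta)=-\tau^2+\Lambda_a(\xi)^2,\quad |x|_a=(a^{-1}x\cdot x)^{1/2}.
\]
The light cone is $t=|x|_a$. The \emph{null forms} of $a$ are $g_a^{\alpha\beta}X_\alpha Y_\beta$ and $X_\alpha Y_\beta-X_\beta Y_\alpha$.

We call $a$ and $a'$ \emph{transversal} if $\det(a-a')\ne0$, or equivalently if $\det(a^{-1}-a'^{-1})\neq0$. Otherwise the cones touch along a ray or coincide, and we call them \emph{tangent}. Cones which meet only at the vertex count as transversal. At a zero of a nondegenerate quadratic form on the unit sphere, the gradient is nonzero and tangent to the sphere. Hence, for transversal $a$ and $a'$,
\begin{equation}\label{eq:simplezeros}
\Lambda_a-\Lambda_{a'}\ \text{ and }\ |\cdot|_a-|\cdot|_{a'}\ \text{ have nonzero differential on $S^{n-1}$ at each of their zeros.}
\end{equation}
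Constants may depend on the matrices and on the nonlinearity.

\subsection{Estimates on geometry}
The first lemma measures the intersection of a forward cone with a backward cone of any type.

\begin{lemma}\label{lem:two}
Let $n\in\{2,3\}$, and let $\Phi(y)=|y|_a+\Phi_0(y)$ with $\Phi_0$ convex. Uniformly in $\Phi_0$, $c\in\R$ and $R>0$,
\[
\vol\{|y|_a\le R:\ |\Phi(y)-c|\le1\}\lesssim R^{(n+1)/2}.
\]
\end{lemma}
\begin{proof}
We may take $a=\mathrm{Id}$. Let $m_0$ be the minimum of $\Phi$ on the ball, and let $K_m=\{|y|\le R:\Phi\le m_0+m\}$. If $y,y'\in K_m$, then $\Phi\ge m_0$ at their midpoint, so $|y|+|y'|-|y+y'|\le2m$. Choose $y'\in K_m$ of maximal length, and let $\vartheta$ be the angle between $y$ and $y'$. Multiplying by $|y|+|y'|+|y+y'|\le4|y'|$ gives $|y|(1-\cos\vartheta)\le4m$, so $|y|^2\sin^2\vartheta\le8Rm$. Thus $\vol K_m\lesssim R(Rm)^{(n-1)/2}$.

Put $m=c+1-m_0$. If $m\le3$, we are done. Otherwise our set lies in $K_m\setminus K_{m-3}$. By convexity, the homothety of ratio $1-3/m$ about a minimum point maps $K_m$ into $K_{m-3}$. The volume is therefore $O(m^{-1}\vol K_m)$, which suffices since $n\le3$.
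\end{proof}

The second lemma adds a transversal forward cone.

\begin{lemma}\label{lem:three}
Let $n=3$, and let $a$ be transversal to $\mathrm{Id}$. Uniformly in $x\in\R^3$, $c\in\R$ and $R,\ell\ge1$,
\[
\vol\big\{|y|\le R:\ \big||y|+|x-y|-c\big|\le1,\ \big||y|-|y|_a\big|\le\ell\big\}\lesssim \ell R^{3/2}.
\]
\end{lemma}
\begin{proof}
By dyadic summation, we may restrict to $y=r\omega$ with $R/2\le r\le R$ and $|\omega|=1$. Then $\omega$ lies in the band $\{|1-|\omega|_a|\le2\ell/R\}$. By \eqref{eq:simplezeros}, this band meets any cap of radius $\theta$ in area $O(\theta\ell/R)$. Let $\vartheta$ be the angle between $\omega$ and $x$, using any fixed direction if $x=0$. Since $\partial_r(r+|x-r\omega|)\ge1-\cos\vartheta$, the admissible $r$ have measure $O(\min(R,\vartheta^{-2}))$. Summing over dyadic $\theta\ge R^{-1/2}$ bounds the volume by $R^2\sum_\theta\theta^{-2}\cdot\theta\ell/R\lesssim\ell R^{3/2}$.
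\end{proof}

\subsection{Decomposition into cones}
For the rest of this section, $n=2$. Let $P_\mu$, for $\mu\in2^{\mathbb Z}$, be the Littlewood--Paley projections in $x$. Fix $a$, and write $\Lambda=\Lambda_a(-i\nabla)$. For complex valued $U\in C([0,T];L^2)$, define the covector field
\[
\cR U=(\operatorname{Re}U,\ \nabla\Lambda^{-1}\operatorname{Im}U).
\]
If $U=(\partial_t+i\Lambda)\varphi$ with $\varphi$ real, then $\cR U=\partial\varphi$ and $(\partial_t-i\Lambda)U=-\Box_a\varphi$. Define measures on $[0,T]\times\R^2$ and a norm by
\[
dm_\mu=|P_\mu U(0)|\,\delta(s)\,dq+|P_\mu(\partial_t-i\Lambda)U|\,dq,\qquad \|U\|_{X(T)}=\sum_\mu(\mu^{1/2}+\mu)\int dm_\mu .
\]
Finally, set
\[
\kappa_\mu(t,x)=\mathbf 1_{t\ge0}\,\mu^2\jb{\mu t}^{-1/2}\jb{\mu(t-|x|_a)}^{-4},\qquad \rho_\mu(x)=\mu^2\jb{\mu x}^{-3}.
\]

\begin{lemma}\label{lem:cones}
We have $\cR U(p)=\sum_\mu\int k^{\mu,q}(p-q)\,dm_\mu(q)$, where the covector fields $k=k^{\mu,q}$ satisfy $|k|\lesssim\kappa_\mu$. If $a=\mathrm{Id}$ and $\omega=x/|x|$, they also satisfy $|k_i+\omega_ik_0|\lesssim\jb{\mu t}^{-1}\kappa_\mu$.
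\end{lemma}
\begin{proof}
Duhamel's formula gives the representation with $k=\mathbf 1_{t\ge0}\partial\varphi$, where
\[
\varphi=\mu^{-1}\operatorname{Im}\int e^{i(x\cdot\xi+t\Lambda_a(\xi))}\chi(\xi/\mu)\,d\xi .
\]
Here $\chi$ is a fixed function in $C_c^\infty(\R^2\setminus0)$ times a unimodular constant depending on $q$. The standard stationary phase bound for the integral is $O_M(\mu^2\jb{\mu t}^{-1/2}\jb{\mu(t-|x|_a)}^{-M})$ for every $M$. This proves the first claim.

If $a=\mathrm{Id}$, integration by parts shows that $(t\partial_i+x_i\partial_t)\varphi$ has the same form as $\varphi$, with a different $\chi$. Hence
\[
t(\partial_i+\omega_i\partial_t)\varphi=(t\partial_i+x_i\partial_t)\varphi+\omega_i(t-|x|)\partial_t\varphi=O(\mu^{-1}\kappa_\mu).\qedhere
\]
\end{proof}

\subsection{Basic bilinear estimates}
\begin{proposition}\label{prop:bil}
Let $T\ge2$. Let $v=\cR U$ and $v'=\cR U'$ be defined using $a$ and $a'$, with $\|U\|_{X(T)},\|U'\|_{X(T)}\le1$. The following hold, with all integrals over $[0,T]\times\R^2$.
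\begin{enumerate}
\item[(a)] $\int(\rho_{\mu_0}*|v|)\,|v'|\lesssim\mu_0T$ for every $\mu_0>0$.
\item[(b)] If $a$ and $a'$ are transversal, then $\int|v||v'|\lesssim\log^2T$.
\item[(c)] If $a=a'$ and $Q$ is a null form of $a$, then $\int|Q(v,v')|\lesssim\log T$.
\item[(d)] $\int|v|\,\mathbf 1_{\{|c-t-|x-x_0|_{a'}|\le1\}}\lesssim T$, uniformly in $c$ and $x_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:cones}, it suffices to treat $v=\mu^{-1/2}k^{\mu,q}(\cdot-q)$ and $v'=\mu'^{-1/2}k^{\mu',q'}(\cdot-q')$. The extra weight $\mu$ in the $X$ norm allows us to replace $\log T$ by $\log(2+\mu T)+\log(2+\mu'T)$.

Let $\nu_r$ be the measure $r^{-1/2}\delta(|y|_a-r)\,dy$, and define $\nu'_r$ likewise using $a'$. Integrating over the arc of length $\sim1/\mu$ nearest to $x$ shows that
\begin{equation}\label{eq:dom}
\mu^{-1/2}\kappa_\mu(t,x)\lesssim\int\frac{\rho_\mu(x-y)}{\jb{\mu(x-y)}}\,d\nu_{t+1/\mu}(y).
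\end{equation}
Thus $|v|$ and $|v'|$ are dominated by averages of time independent translates of $\nu_r$ and $\nu'_{r'}$. Here $r=t-s+1/\mu$ and $r'=t-s'+1/\mu'$, and only times $t\ge\max(s,s')$ contribute to products.

(a) For $z\in\R^2$, consider
\[
\mathcal I(t)=\int(\rho_{\mu_0}*\nu_r)(y+z)\,d\nu'_{r'}(y)=c\int\widehat{\rho_1}(\xi/\mu_0)\,\widehat{\nu_r}(\xi)\,\widehat{\nu'_{r'}}(\xi)\,e^{iz\cdot\xi}\,d\xi .
\]
The function $\widehat{\rho_1}$ is bounded and rapidly decreasing. By the asymptotics of the Bessel function,
\[
\widehat{\nu_r}=c\,r^{1/2}J_0(r\Lambda_a)=\Lambda_a^{-1/2}\sum_\pm e^{\pm ir\Lambda_a}\beta_\pm(r\Lambda_a),
\]
where $\beta_\pm$ are bounded and of bounded variation on $(0,\infty)$. Hence
\begin{equation}\label{eq:fixed}
\mathcal I(t)\lesssim\mu_0 ,
\end{equation}
and (a) follows.

(b) Take $\mu_0=\mu$, so that $\rho_{\mu_0}$ is the averaging kernel in \eqref{eq:dom}. Integrate by parts in $t$, write $\xi=\varrho\omega$, and use \eqref{eq:simplezeros}. This gives
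\begin{align*}
\int\mathcal I\,dt&\lesssim\int_0^\infty\!\!\int_{S^1}\jb{\varrho/\mu}^{-2}\min\Big(T,\frac1{\varrho|\Lambda_a(\omega)-\Lambda_{a'}(\omega)|}\Big)\,d\omega\,d\varrho\\
&\lesssim\int_0^\infty\jb{\varrho/\mu}^{-2}\min\Big(T,\frac{\log(2+\varrho T)}{\varrho}\Big)\,d\varrho\lesssim\log^2(2+\mu T).
\end{align*}

(c) We may take $a=\mathrm{Id}$. Let $\omega,\omega'$ be the directions of $x$ as seen from the two vertices. Since $Q(\zeta,\zeta)=0$ for null $\zeta$, Lemma~\ref{lem:cones} gives
\[
|Q(v,v')|\lesssim\Big(|\omega-\omega'|+\frac1{\mu r}+\frac1{\mu'r'}\Big)\frac{\kappa_\mu(p-q)\,\kappa_{\mu'}(p-q')}{(\mu\mu')^{1/2}}.
\]
Insert \eqref{eq:dom}. Under the integral in \eqref{eq:dom}, we have $|x/|x|-y/r|\lesssim\jb{\mu(x-y)}/(\mu r)$. We may therefore replace $|\omega-\omega'|$ by $|y/r-y'/r'|$, at the cost of errors with weights $(\mu r)^{-1}$ and $(\mu'r')^{-1}$. By \eqref{eq:fixed} with $\mu_0=\mu$, the terms with weight $(\mu r)^{-1}$ contribute $O(\int dt/r)=O(\log(2+\mu T))$. The terms with weight $(\mu'r')^{-1}$ are symmetric.

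It remains to integrate a translate of $(\rho_\mu*\rho_{\mu'})(y-y')$ against $|y/r-y'/r'|\,d\nu_r(y)\,d\nu_{r'}(y')\,dt$. Let $\vartheta$ be the angle between $y$ and $y'$. The map $(y,y')\mapsto z=y-y'$ is two to one, with Jacobian $\sin\vartheta$. Also $(r+r')^2-|z|^2=4rr'\cos^2(\vartheta/2)$. On its support, the image measure therefore has density
\[
\frac{2\cdot2\sin(\vartheta/2)}{(rr')^{1/2}\sin\vartheta}=\frac4{\sqrt{(r+r')^2-|z|^2}}.
\]
The time integral of this density is $O(\log(2+T/|z|))$. Averaging against any translate of $\rho_\mu$ gives $O(\log(2+\mu T))$.

(d) Suppose that $\mu\ge1/T$. We use \eqref{eq:dom}, and note that $d\nu_r\,dt=|y|_a^{-1/2}dy$ with $|y|_a\le2T$. In the variable $y$, the region has the form in Lemma~\ref{lem:two}. The integral is thus bounded by $\sum R^{-1/2}R^{3/2}\lesssim T$, where the sum is over dyadic $R\lesssim T$. If $\mu\le1/T$, then $\kappa_\mu\lesssim\rho_\mu$. The integral of a translate of $\rho_\mu$ over an elliptical annulus of unit width is $O(\mu)$, which again suffices.
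\end{proof}

\section{Cubic systems in $2+1$ dimensions}\label{sec:2d}
Let $\psi=(\psi^I)$ have finitely many real components. Each has a matrix $a_I$, and we write $\Box_I$, $\Lambda_I$, $g_I$ and $|x|_I$ accordingly. Consider
\begin{equation}\label{eq:system}
\Box_I\psi^I=F^I:=\sum_Jh^{\alpha\beta}_{IJ}(\partial\psi)\,\partial_\alpha\partial_\beta\psi^J+f^I(\partial\psi),\qquad h^{\alpha\beta}_{IJ}=h^{\alpha\beta}_{JI}=h^{\beta\alpha}_{IJ},
\end{equation}
where $h$ and $f$ are smooth near $0$. In this section, $n=2$, $h=O(|\partial\psi|^2)$ and $f=O(|\partial\psi|^3)$. The cubic part of $F^I$ is a sum of terms
\begin{equation}\label{eq:terms}
B^{\alpha_1\alpha_2\alpha_3}\partial_{\alpha_1}\psi^J\partial_{\alpha_2}\psi^K\partial_{\alpha_3}\psi^L\quad\text{and}\quad B^{\alpha_1\alpha_2\alpha_3\alpha_4}\partial_{\alpha_1}\psi^J\partial_{\alpha_2}\psi^K\partial_{\alpha_3}\partial_{\alpha_4}\psi^L ,
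\end{equation}
each with fixed $J,K,L$ and a constant tensor $B$. Such a term is \emph{pure} if all its factors have the same cone, and \emph{mixed} otherwise. We write $B(\zeta)=B(\zeta,\dots,\zeta)$, and make two assumptions.
\begin{enumerate}
\item[(T)] Any two of the $a_I$ are equal or transversal.
\item[(N)] For each pure term \eqref{eq:terms} in $F^I$, we have $B(\zeta)=0$ for all real $\zeta$ with $g_I(\zeta)=g_J(\zeta)=0$.
\end{enumerate}

\begin{theorem}\label{thm:2d}
Assume (T) and (N). There are $N$ and $\epsilon_0>0$ with the following property. If $\|\partial\psi(0)\|_{W^{N+1,1}(\R^2)}\le\epsilon\le\epsilon_0$, then \eqref{eq:system} has a global solution, and
\[
|\partial\psi|+|\partial^2\psi|\lesssim\epsilon(1+t)^{-1/2},\qquad\|\partial\psi(t)\|_{H^N}\lesssim\epsilon(1+t)^{C\epsilon^2}.
\]
Moreover, each $\psi^I$ scatters in the energy norm to a solution of $\Box_I\varphi=0$.
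\end{theorem}

We make some remarks before the proof.
\begin{enumerate}
\item The system in the main theorem of \cite{And} has only mixed cubic terms, so it is covered for all $\lambda_1,\lambda_2\ne1$. We also allow quasilinear cubic terms, pure cubic terms, and arbitrary terms of higher order. The norm on the data is translation invariant.
\item If $a_I=a_J$, then (N) is the classical cubic null condition. If the two cones meet only at the vertex, (N) is empty, as for isotropic systems with distinct speeds. If they cross, (N) consists of four linear conditions on $B$, one for each common tangent plane.
\item By Theorem~\ref{thm:blow}, neither (T) nor the crossing case of (N) can be omitted. We do not claim that every system violating them is unstable.
\end{enumerate}

\subsection{Additional linear estimates}
Suppose that $h$ is small and $\Box_I\varphi^I-\sum_Jh^{\alpha\beta}_{IJ}\partial_\alpha\partial_\beta\varphi^J=\mathcal F^I$. Multiplying by $\partial_t\varphi^I$ and using the symmetry of $h$ gives, in any dimension,
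\begin{equation}\label{eq:energy}
\|\partial\varphi(t)\|_{L^2}\lesssim\|\partial\varphi(0)\|_{L^2}+\int_0^t\big(\|\partial h\|_{L^\infty}\|\partial\varphi\|_{L^2}+\|\mathcal F\|_{L^2}\big)\,ds.
\end{equation}
We use the standard local theory (see \cite{HKM}). Small data with $\partial\psi(0)\in H^N$ give a unique solution, which continues for as long as $|\partial\psi|+|\partial^2\psi|$ stays small.

A pure term is a contraction $B\cdot\Theta$, where $\Theta$ is the tensor of rank $d\in\{3,4\}$ formed by the product in \eqref{eq:terms}. Let $\cD\Theta$ be the list consisting of the curls $\partial_\beta\Theta_{\dots\alpha\dots}-\partial_\alpha\Theta_{\dots\beta\dots}$ in each slot, and of the divergence $g_J^{\alpha\beta}\partial_\beta\Theta_{\alpha0\dots0}$. The next lemma is the only place in this section where (N) is used.

\begin{lemma}\label{lem:normal}
For each pure term in $F^I$, there are Fourier multipliers $M_1,M_2$, with symbols smooth and homogeneous of degree $-1$ on $\R^2\setminus0$, such that
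\[
B\cdot\Theta=(\partial_t-i\Lambda_I)M_1\Theta+M_2\cD\Theta
\]
for every tensor field $\Theta$ whose spatial frequencies are bounded away from $0$.
\end{lemma}
\begin{proof}
Let $\cD(\zeta)$ be the matrix obtained by replacing $\partial$ with $\zeta$. Take $\zeta=(\tau,\xi)$ with $\tau=\Lambda_I(\xi)$. We compute modulo combinations of the components of $\cD(\zeta)\Theta$ whose coefficients are smooth and homogeneous of degree $-1$. The curls give $\Theta_{\alpha_1\dots\alpha_d}\equiv\tau^{-d}\zeta_{\alpha_1}\cdots\zeta_{\alpha_d}\Theta_{0\dots0}$. Using this in $B\cdot\Theta$ and in the divergence, we get
\[
B\cdot\Theta\equiv\tau^{-d}B(\zeta)\Theta_{0\dots0},\qquad \tau^{-2}g_J(\zeta)\Theta_{0\dots0}\equiv0 .
\]
If $a_I=a_J$, then $B(\zeta)=0$. Otherwise, $g_J(\zeta)=\Lambda_J(\xi)^2-\Lambda_I(\xi)^2$ has only simple zeros on the circle, and $B(\zeta)$ vanishes at them. Then $B(\zeta)/g_J(\zeta)$ is smooth. In both cases, $B\cdot\Theta=M(\xi)\cD(\zeta)\Theta$ with $M$ smooth and homogeneous of degree $-1$. After a Fourier transform in $x$, we have $\cD=(\partial_t-i\Lambda_I)\cD(1,0)+i\cD(\zeta)$. So we may take $M_1=iM\cD(1,0)$ and $M_2=-iM$.
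\end{proof}

\subsection{Bootstrap assumptions}
Write $w_\sigma^I=\partial\partial^\sigma\psi^I$, and decompose
\[
F^I=G^I+\sum B\cdot\Theta+H^I .
\]
Here $G$ contains the mixed cubic terms, the sum is over the pure terms, and $H$ is at least quartic. We often suppress the index $I$ and the sum over pure terms.

Put $\Xi=\cD\Theta$. In each slot, $\Theta$ has the form $Z\partial\varphi$, where $Z$ is a product of two components of $(\partial\psi,\partial^2\psi)$. The curl and divergence of $Z\partial\varphi$ are null forms $Q(\partial Z,\partial\varphi)$, apart from the term $Z\Box_J\varphi$ in the divergence. Therefore
\begin{equation}\label{eq:Xi}
\Xi\ \text{ is a sum of terms }\ z\,Q(w_\sigma,w_{\sigma'})\ \text{ with }1\le|\sigma|\le2,\ |\sigma'|\le1,\ \text{ and of terms }\ ZF.
\end{equation}
In \eqref{eq:Xi}, $z$ is a component of $(\partial\psi,\partial^2\psi)$, and both arguments of $Q$ have the cone to which $Q$ belongs. It will be important that $\sigma\ne0$.

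Let $\eta=C_0\epsilon$ with $C_0$ large, and suppose that the solution exists on $[0,T_*]$. For $T=1,2,4,\dots$, let $D_T$ be the part of $[0,T_*]\times\R^2$ where $T/2\le1+t\le2T$. We assume that
\begin{gather}
|\partial\psi|+|\partial^2\psi|\le\eta(1+t)^{-1/2},\label{eq:B1}\\
\|G\|_{L^1(D_T)}\le\eta^2T^{-1/5},\qquad\|\Xi\|_{L^1(D_T)}\le\eta^2T^{-1/4}.\label{eq:B2}
\end{gather}
We shall improve these bounds by a factor of $2$. Global existence then follows by continuity.

We first fix a small $\delta>0$, then a large $N$, then $C_0$, and finally $\epsilon_0$. The notation $A\lessapprox A'$ means that $A\lesssim T^{C\delta}A'$, where the constant in the exponent is independent of $\delta$ and $N$.

Since $W^{N+1,1}\subset H^N$, the estimates \eqref{eq:energy} and \eqref{eq:B1}, the Moser inequalities, and Gronwall's inequality give $\|\partial\psi\|_{H^N}\lesssim\epsilon(1+t)^{C\eta^2}$. We interpolate this with \eqref{eq:B1}, and use the equation to convert time derivatives to spatial ones. On $D_T$, this gives
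\[
\|w_\sigma(t)\|_{L^\infty}\lessapprox\eta T^{-1/2},\qquad\|w_\sigma(t)\|_{H^{N-20}}\lessapprox\eta\qquad(|\sigma|\le20).
\]
By H\"older's inequality, for $1\le r\le\infty$ and $|\sigma|\le12$,
\begin{equation}\label{eq:crude}
\|\partial^\sigma(F,G,\Theta,\Xi)(t)\|_{L^r}\lessapprox\eta^3T^{-\frac32+\frac1r},\qquad\|\partial^\sigma H(t)\|_{L^r}\lessapprox\eta^4T^{-2+\frac1r}.
\end{equation}
Also, $G$ and $\Xi$ have norm $\lessapprox\eta^3$ in $W^{N-20,1}$ at each time. Interpolation with \eqref{eq:B2} gives
\begin{equation}\label{eq:B2high}
\|G\|_{L^1_tW^{12,1}_x(D_T)}\lessapprox\eta^2T^{-1/5},\qquad\|\Xi\|_{L^1_tW^{12,1}_x(D_T)}\lessapprox\eta^2T^{-1/4}.
\end{equation}

\subsection{Decomposing the solution}
Take a partition of unity $\chi_T(t)$ subordinate to the $D_T$, with $|\chi_T'|\lesssim1/T$. Let $P_{\le}$ and $P_>=1-P_\le$ be smooth cutoffs to frequencies below and above $T^{-3/4}$. We apply Lemma~\ref{lem:normal} to $P_>(\chi_T\Theta)$. This gives
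\[
(\partial_t+i\Lambda_I)\psi^I=V^I+E^I,\qquad E=-\sum_TP_>M_1(\chi_T\Theta),\qquad(\partial_t-i\Lambda_I)V=-H-\sum_TR_T,
\]
where
\[
R_T=\chi_TG+P_\le(\chi_TB\cdot\Theta)+P_>M_2\cD(\chi_T\Theta).
\]
We have $\cD(\chi_T\Theta)=\chi_T\Xi+\chi_T'\cD(1,0)\Theta$. Hence \eqref{eq:crude} and \eqref{eq:B2high} give the spacetime bounds
\begin{align}
\|P_\mu R_T\|_{L^1}&\lessapprox\eta^2\jb\mu^{-12}\big(T^{-1/5}+\min(T^{1/2},\mu^{-1}T^{-1/4})\big),\label{eq:R1}\\
\|P_\mu R_T\|_{L^\infty}&\lessapprox\eta^2\jb\mu^{-12}(1+\mu^{-1})T^{-3/2}.\label{eq:R2}
\end{align}
The data satisfy $\|P_\mu V(0)\|_{L^1}\lesssim(\epsilon+\eta^3)\jb\mu^{-12}$.

For $|\sigma|\le5$, put $\mathsf d^\sigma=(i\Lambda_I)^{\sigma_0}\partial_1^{\sigma_1}\partial_2^{\sigma_2}$, and write
\[
w_\sigma=v_\sigma+e_\sigma,\qquad v_\sigma=\cR\,\mathsf d^\sigma V.
\]
By the equation, $e_\sigma$ is $\cR\,\mathsf d^\sigma E$ plus a combination of derivatives of $F$ of order less than $|\sigma|$. Set $A_0=T^{1/8}$, and $A_\sigma=1$ for $\sigma\ne0$.

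\begin{lemma}\label{lem:dec}
For $|\sigma|\le5$, the following hold on $D_T$. (We extend $V$ beyond $T_*$ as a free wave.)
\begin{enumerate}
\item[(i)] $\|\mathsf d^\sigma V\|_{X(2T)}\lessapprox\eta A_\sigma$.
\item[(ii)] $\|e_\sigma(t)\|_{L^r}\lessapprox\eta^3T^{-\frac34+\frac1r}$ for $r=2,\infty$. If $\sigma\ne0$, then $\|e_\sigma(t)\|_{L^2}\lessapprox\eta T^{-1}$.
\item[(iii)] $|e_0|\lesssim b+e'$, where $\|e'(t)\|_{L^2}\lessapprox\eta T^{-1}$ and
\[
b=\sum_{T^{-3/4}\lesssim\mu\le1}\ \sum_{J,\ |\sigma|\le1}\frac1{\mu T}\,\rho_\mu*|v^J_\sigma| .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the data, the term $H$, and the first term in \eqref{eq:R1} contribute $\lessapprox\eta$. For the second term in \eqref{eq:R1}, we have $\sum_{\mu\le1}\mu^{1/2}\min(T^{1/2},\mu^{-1}T^{-1/4})\lesssim T^{1/8}$. With one more power of $\mu$, this sum is bounded. High frequencies are summable, and summing over the dyadic times up to $4T$ proves (i).

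Part (ii) follows from \eqref{eq:crude}, since $\mathsf d^\sigma M_1$ has order $|\sigma|-1$ and acts at frequencies $\gtrsim T^{-3/4}$.

For (iii), we have $|e_0|\lesssim\sum_{\mu\gtrsim T^{-3/4}}\mu^{-1}\rho_\mu*|\Theta|$. By \eqref{eq:crude}, the terms with $\mu>1$ may be put in $e'$. At each point, either $|w_\sigma|\le2|v_\sigma|$ or $|w_\sigma|\le2|e_\sigma|$. So \eqref{eq:B1} gives
\[
|\Theta|\lesssim\sum_{|\sigma|\le1}\big(T^{-1}|v_\sigma|+|e_\sigma|^3\big).
\]
The first term gives $b$. By (ii), the second contributes $\lessapprox\eta T^{3/4}T^{-3/2}T^{-1/4}=\eta T^{-1}$ in $L^2$.
\end{proof}

\subsection{Closing the $L^1$ estimates}
Proposition~\ref{prop:bil}(a) gives $\int_{D_T}b\,|v_\sigma|\lessapprox\eta^2A_0A_\sigma$. The same holds for spatial translates of $v_\sigma$. The function $b$ is a superposition of such translates with bounded total weight, so $\int_{D_T}b^2\lessapprox\eta^2A_0^2$ as well. Moreover, $\|v_\sigma(t)\|_{L^2}\lessapprox\eta$ because $v_\sigma=w_\sigma-e_\sigma$. By Lemma~\ref{lem:dec} and Cauchy--Schwarz, it follows that
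\[
\int_{D_T}|e_\sigma||v_{\sigma'}|+|e_\sigma||e_{\sigma'}|\lessapprox\eta^2A_\sigma A_{\sigma'}
\]
for all pairs of components. For two factors $v$, we use Proposition~\ref{prop:bil}(b) and (c). We conclude that
\[
\int_{D_T}|w^J_\sigma||w^K_{\sigma'}|\lessapprox\eta^2A_\sigma A_{\sigma'}\quad(a_J\ne a_K),\qquad\int_{D_T}|Q(w^J_\sigma,w^K_{\sigma'})|\lessapprox\eta^2A_\sigma A_{\sigma'}\quad(a_J=a_K).
\]

Every term of $G$ contains two factors with different cones, and we bound the third by \eqref{eq:B1}. In \eqref{eq:Xi}, we have $A_\sigma=1$. The terms $ZF$ contribute $\lessapprox\eta^5T^{-1/2}$ by \eqref{eq:crude}. Thus
\[
\|G\|_{L^1(D_T)}\lessapprox\eta^3T^{-1/4},\qquad\|\Xi\|_{L^1(D_T)}\lessapprox\eta^3T^{-3/8}.
\]
This improves \eqref{eq:B2} when $\delta$ and $\eta$ are small.

\subsection{Closing the pointwise estimates}
Let $|\sigma|\le1$ and $p=(t,x)$. We show that $|w_\sigma(p)|\lesssim(\epsilon+\eta^2)(1+t)^{-1/2}$, which improves \eqref{eq:B1}. For $e_\sigma$, this follows from Lemma~\ref{lem:dec}(ii). For the contribution of $V(0)$ to $v_\sigma$, it follows from Lemma~\ref{lem:cones}. The sources $R_T$ and $H$ remain. A slab $D_T$ which contributes either has $1+t\ge4T$, so that $t-s\ge(1+t)/2$ on it, or has $T\sim1+t$.

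\emph{The cubic sources.} The contribution of $R_T$ is bounded by $\sum_\mu\jb\mu\int\kappa_\mu(p-q)|P_\mu R_T(q)|\,dq$. If $1+t\ge4T$, then $\kappa_\mu\lesssim\mu^{3/2}(1+t)^{-1/2}$. By \eqref{eq:R1}, the contribution is $\lessapprox\eta^2T^{-1/5}(1+t)^{-1/2}$, which is summable in $T$. If $T\sim1+t$, we use
\[
\|\kappa_\mu\|_{L^4([0,t]\times\R^2)}^4\lesssim\mu^5\log(2+\mu T),\qquad\|P_\mu R_T\|_{L^{4/3}}\lessapprox\eta^2\jb\mu^{-12}(1+\mu^{-1})T^{-\frac3{20}-\frac38}.
\]
The second bound interpolates \eqref{eq:R1} and \eqref{eq:R2}. The sum in $\mu$ converges, and gives $\lessapprox\eta^2T^{-21/40}$.

\emph{The quartic sources.} Put $\tilde H=(1-\Delta)^2H$. We have
\[
\sum_\mu\jb\mu^{-3}\kappa_\mu(t,x)\lesssim\kappa(t,x):=\mathbf 1_{t\ge0}\jb t^{-1/2}\jb{t-|x|_I}^{-3/2},
\]
so the contribution of $H$ is bounded by $\int\kappa(p-q)|\tilde H(q)|\,dq$. On $D_T$,
\[
|\tilde H|\lesssim\sum_{|\sigma'|\le5}|w_{\sigma'}|^4\lessapprox\sum_{|\sigma'|\le5}\big(\eta^3T^{-3/2}|v_{\sigma'}|+|e_{\sigma'}|^4\big).
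\]
Apply Proposition~\ref{prop:bil}(d) on unit layers around the backward cone from $p$, and use Lemma~\ref{lem:dec}. This gives
\[
\int_{D_T}\jb{t-s-|x-y|_I}^{-3/2}|\tilde H|\,dq\lessapprox\eta^4T^{-3/8}.
\]
This handles the slabs with $1+t\ge4T$. When $T\sim1+t$, it bounds the region $t-s\ge T^{1/2}$ by $\eta^4T^{-5/8}$, up to $T^{C\delta}$. Since $\kappa$ is bounded in $L^2_x$, \eqref{eq:crude} shows that the region $t-s\le T^{1/2}$ contributes $\lessapprox\eta^4T^{-1}$. The bootstrap is closed.

Finally, Bernstein's inequality and \eqref{eq:R1} give $\|R_T\|_{L^1_tL^2_x}\lessapprox\eta^2T^{-1/5}$. Also $H\in L^1_tL^2_x$, and $E(t)\to0$ in $L^2$. Thus $e^{-it\Lambda_I}(\partial_t+i\Lambda_I)\psi^I$ converges in $L^2$. This completes the proof of Theorem~\ref{thm:2d}.

\section{Quadratic systems in $3+1$ dimensions}\label{sec:3d}
Now consider \eqref{eq:system} with $n=3$, $h=O(|\partial\psi|)$ and $f=O(|\partial\psi|^2)$. The quadratic terms have the form \eqref{eq:terms} with one factor fewer, and (N) refers to them. We add one assumption.
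\begin{enumerate}
\item[(S)] $h_{IJ}=0$ unless $a_I=a_J$, and $f^I=0$ whenever $\partial\psi^J=0$ for all $J$ with $a_J=a_I$.
\end{enumerate}
Thus every term of $F^I$ has a factor with the cone of $\psi^I$. Condition (N) becomes the classical null condition on the pure terms. System \eqref{eq:model3} satisfies (N) and (S).

\begin{theorem}\label{thm:3d}
Assume (T), (N) and (S). There are $N$ and $\epsilon_0>0$ such that Schwartz data with
\[
\sum_{|\sigma|\le N}\|\jb x^N\nabla^\sigma(\psi,\partial\psi)(0)\|_{L^2}\le\epsilon\le\epsilon_0
\]
give a global solution of \eqref{eq:system}. It satisfies $|\psi|+|\partial\psi|+|\partial^2\psi|\lesssim\epsilon(1+t)^{-1}$.
\end{theorem}

\subsection{Bootstrap assumptions}
Let $\Gamma^\sigma$ denote products of translations and $S$. Since $[\Box_I,S]=2\Box_I$ and $[\partial,S]=\partial$, commutation preserves the form of the quadratic terms, as well as the factor required by (S). Take $N$ even, and put $N_1=N/2+2$ and $\eta=C_0\epsilon$. On $[0,T_*]$, where we may take $T_*\ge3$, assume that
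\begin{equation}\label{eq:B3}
|\Gamma^\sigma\psi|\le\eta(1+t)^{-1}\qquad(|\sigma|\le N_1).
\end{equation}
In this section, $u_I=t-|x|_I$ and $T=1+t+|x|$. The symbol $\lessapprox$ again allows a loss of $T^{C\delta}$.

\begin{lemma}\label{lem:3dbasic}
For $|\sigma|\le N_1+10$, we have $|\Gamma^\sigma\psi|\lesssim\eta(1+t)^{-1+\delta}$. Where $u_I\le-T^\delta$, we also have $|\partial\Gamma^\sigma\psi^I|\lesssim\eta T^{-10}$.
\end{lemma}
\begin{proof}
Commute with up to $N$ fields. In each error term, all factors but one are controlled by \eqref{eq:B3}. So \eqref{eq:energy} gives $\|\partial\Gamma^\sigma\psi\|_{L^2}\lesssim\epsilon(1+t)^{\delta}$ for $|\sigma|\le N$, if $\eta$ is small. By the embedding $\dot H^1\cap\dot H^2\subset L^\infty$,
\begin{equation}\label{eq:sob}
|\Gamma^\sigma\psi|\lesssim\eta(1+t)^\delta\qquad(|\sigma|\le N-1).
\end{equation}

Next put $W=1+(|x|_I-t)_+$. Use the multiplier $W^{2N}\partial_t\psi^J$ on the equations with $a_J=a_I$. The terms in which a derivative falls on $W$ have a favorable sign, up to an error $O(|h|)$ times the weighted energy. By (S), the other errors are $O(\eta(1+t)^{-1})$ times the same energy. Hence $\|W^N\partial\psi^I\|_{L^2}\lesssim\epsilon(1+t)^\delta$. Interpolating on unit balls with the Lipschitz bound in \eqref{eq:sob} gives
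\begin{equation}\label{eq:ext}
|\partial\psi^I|\lesssim\eta(1+t)^\delta W^{-2N/5}.
\end{equation}

To interpolate in $\Gamma$ at a point $p$, we associate with a function $\varphi$ the function $(\theta,z)\mapsto\varphi(\theta p+z)$. Here $\theta\in[1/2,1]$, and $z$ ranges over a unit cube with a vertex at $0$, chosen so that all times lie in $[0,T_*]$. The derivative $\theta\partial_\theta$ corresponds to $S-z\cdot\partial$. So the $C^k$ norm on this box is comparable to the supremum of $|\Gamma^\sigma\varphi|$, $|\sigma|\le k$, on its image. The weights $1+t$ and $W$ vary there by bounded factors.

We apply the usual interpolation inequality for $C^k$ norms on the box. Interpolating \eqref{eq:B3} with \eqref{eq:sob} proves the first claim for large $N$. Interpolating \eqref{eq:ext} with \eqref{eq:sob} gives the bound $\eta(1+t)^\delta W^{-2N/15}$, which proves the second.
\end{proof}

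\subsection{Decay from the scaling vector field}
In coordinates where $a_I=\mathrm{Id}$, let $\bar\partial_i=\partial_i+(x_i/|x|)\partial_t$ be the good derivatives of $\psi^I$.

\begin{lemma}\label{lem:elliptic}
For $|\sigma|\le N_1+5$ and $b=15/16$,
\[
|\partial\Gamma^\sigma\psi^I|\lessapprox\eta T^{-1}\jb{u_I}^{-b},\qquad|\bar\partial\Gamma^\sigma\psi^I|\lessapprox\eta T^{-3/2}\jb{u_I}^{1/2-b}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:3dbasic}, the first bound holds with $b=0$ for $|\sigma|\le N_1+9$. Suppose that it holds for all $I$ and $|\sigma|\le k$, with some $b\in[0,1)$. We prove both bounds for $|\sigma|\le k-1$ with $b'=(1+b)/2$. Four such steps give the lemma.

Take $a_I=\mathrm{Id}$, $u=u_I$ and $\varphi=\Gamma^\sigma\psi^I$. After a rotation, consider the point $(t,r,0,0)$ with $r\ge0$. By Lemma~\ref{lem:3dbasic}, we may assume that $u\ge-T^\delta$ and that $T$ is large, so $t\sim T$. Put $\bar u=1+|u|$ and $t'=r+\bar u$, so that $|t'-t|\lesssim T^\delta$. We use the identity
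\[
\mathcal L\varphi:=(t'^2\delta^{ij}-x^ix^j)\partial_i\partial_j\varphi=t^2\Box\varphi+tS\partial_t\varphi-x^iS\partial_i\varphi+(t'^2-t^2)\Delta\varphi .
\]
Let $\ell=c\bar u^{b'}$ with $c$ small. At the fixed time $t$, set
\[
x_1=r+\ell y_1,\qquad x_j=\ell(t'/\bar u)^{1/2}y_j\quad(j=2,3),\qquad|y|\le1 .
\]
On this set $||x|-r|\lesssim c\bar u$, so $\jb{t-|x|}\sim\bar u$. The induction hypothesis and (S) then give $|\mathcal L\varphi|\lessapprox\eta\bar u^{-b}$ there.

In the variables $y$, the operator $\ell^2(t'\bar u)^{-1}\mathcal L$ has the coefficients
\[
A^{11}=\frac{(\bar u-\ell y_1)(t'+x_1)}{t'\bar u},\qquad A^{1j}=-\frac{x_1\ell y_j}{t'\bar u},\qquad A^{jl}=\delta^{jl}-\frac{\ell^2y_jy_l}{t'\bar u}.
\]
These are uniformly elliptic and uniformly Lipschitz when $c$ is small. For such operators, the interior $W^{2,4}$ estimate \cite[Theorem 9.11]{GT} and Sobolev embedding give
\[
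|\nabla_y\varphi(0)|\lesssim\sup|\varphi|+\frac{\ell^2}{t'\bar u}\sup|\mathcal L\varphi|\lessapprox\eta T^{-1}.
\]
In the variables $x$, these are the required bounds for $\partial_r\varphi$ and for the angular derivatives. The remaining derivative is controlled by $t(\partial_t+\partial_r)\varphi=S\varphi+u\,\partial_r\varphi$.
\end{proof}

\subsection{Closing the pointwise estimates}
Fix $I$, take $a_I=\mathrm{Id}$, and let $b=15/16$. Substitute $\partial_i=\bar\partial_i-(x_i/|x|)\partial_t$ in the pure quadratic terms. By (N), every term that survives contains a good derivative. So for $|\sigma|\le N_1$, Lemma~\ref{lem:elliptic} gives
\begin{equation}\label{eq:3dsource}
\mathcal F:=|\Box\Gamma^\sigma\psi^I|\lessapprox\eta^2T^{-2}\jb{u_I}^{-b}\Big(T^{-1/2}+\sum_{a_J\ne a_I}\jb{u_J}^{-b}\Big).
\end{equation}
By Kirchhoff's formula and the decay of the data,
\[
|\Gamma^\sigma\psi^I(t,x)|\lesssim\frac\epsilon{1+t}+\int_{|x-y|\le t}\frac{\mathcal F(s,y)}{|x-y|}\,dy,\qquad s=t-|x-y| .
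\]
From now on $T$ is dyadic, and $Y_T$ is the part of the domain where $T\le1+s+|y|<2T$. On $Y_T$ we have $u_J=t-|x-y|-|y|_J=O(T)$. Summing Lemma~\ref{lem:two} over unit layers gives
\begin{equation}\label{eq:layers}
\int_{Y_T}\jb{u_J}^{-b}\,dy\lesssim T^{3-b}\qquad\text{for every }J .
\end{equation}

Suppose that $a_J\ne a_I$, and note that $u_J-u_I=|y|-|y|_J$. Where $|u_J-u_I|\ge T^{1/4}$, one of $\jb{u_I}^{-b}$ and $\jb{u_J}^{-b}$ is $O(T^{-b/4})$, and we apply \eqref{eq:layers} to the other. Elsewhere, we sum Lemma~\ref{lem:three} over unit layers in $u_I$. This gives
\[
T^{-2}\int_{Y_T}\jb{u_I}^{-b}\jb{u_J}^{-b}\,dy\lesssim T^{1-\frac{5b}4}+T^{\frac34-b}\lesssim T^{-11/64}.
\]
For small $\delta$, we conclude from \eqref{eq:3dsource} that
\begin{equation}\label{eq:mass}
\int_{Y_T}\mathcal F\,dy\lesssim\eta^2T^{-1/6}.
\end{equation}

If $4T\le1+t$, then $|x-y|\ge(1+t)/2$ on $Y_T$. These regions contribute $O(\eta^2/(1+t))$ in total. For the other $T$, \eqref{eq:mass} shows that the part with $|x-y|\ge T^{7/8}$ contributes $O(\eta^2T^{-25/24})$. For $R\ge1$, Lemma~\ref{lem:two} with the origin moved to $x$ gives $\int_{|x-y|\le R}\jb{u_I}^{-b}dy\lesssim R^{3-b}$. So the part with $|x-y|\le T^{7/8}$ contributes
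\[
\lessapprox\eta^2T^{-2}T^{\frac78(2-b)}=\eta^2T^{-137/128}.
\]
Summing over $T>(1+t)/4$, we obtain $|\Gamma^\sigma\psi^I|\lesssim(\epsilon+\eta^2)/(1+t)$. This improves \eqref{eq:B3}, and proves Theorem~\ref{thm:3d}.

\section{Blow up}\label{sec:blow}
Let $d=3$ if $n=2$, and $d=2$ if $n=3$. Write $\Delta_I=a_I^{ij}\partial_i\partial_j$, and consider
\begin{equation}\label{eq:mono}
(\partial_t^2-\Delta_I)\psi^I=M^I(\partial_t\psi^1,\partial_t\psi^2),\qquad I=1,2,
\end{equation}
where $M^1$ and $M^2$ are monomials of degree $d$ with coefficient $1$.

\begin{theorem}\label{thm:blow}
In each of the following cases, and for every small $\epsilon>0$, there are data of size $O(\epsilon)$ in every Schwartz seminorm for which $\partial_t\psi$ becomes unbounded before time $T_\epsilon$.
\begin{enumerate}
\item[(a)] The cones are tangent and the monomials are arbitrary. Here $T_\epsilon=\exp(C\epsilon^{-(d-1)})$.
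\item[(b)] We have $n=2$, the cones share a ray, $M^1=(\partial_t\psi^2)^3$ and $M^2=(\partial_t\psi^1)^3$. Here $T_\epsilon=\exp(C\epsilon^{-6})$.
\end{enumerate}
\end{theorem}

System \eqref{eq:model2} takes the form \eqref{eq:mono} in the unknowns $(\psi,-\phi)$, and \eqref{eq:model3} does so in the unknowns $(-\psi,-\phi)$. So part (a), together with Theorems~\ref{thm:2d} and \ref{thm:3d}, proves Theorem~\ref{thm:rough}. Part (b) covers \eqref{eq:cross}.

\subsection{A simple example}
We first treat an example with compactly supported data, in which one wave is free. The proof integrates in the transverse variable, as in Zhou \cite{Zhou}. Throughout this section, $\varrho\ge0$ is a smooth function supported in the unit ball, with $\varrho(0)>0$.

\begin{proposition}\label{prop:simple}
Let $n=2$ and $\lambda_1=1$. There are fixed $C_c^\infty$ data such that, for every $\epsilon\in(0,1]$, the solution of $-\Box\psi=(\partial_t\psi)^2\partial_t\phi$, $\Box'\phi=0$ with $\epsilon$ times these data blows up before time $\exp(C\epsilon^{-2})$.
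\end{proposition}
\begin{proof}
Put $u=t-x_1$ and $\Omega=\{t\ge0,\ |x|\le t+1,\ u\le1\}$. On $\Omega$, we have $|u|\le1$ and $x_2^2\le4(1+t)$. For large $A$, choose $\chi\in C_c^\infty((-\infty,2))$ with $\chi'\ge0$ on $(-\infty,1]$ and $\chi'(-A)>0$. Let $\phi$ be the retarded solution of $-\Box'\phi=\epsilon\chi(u)\varrho(x_1+4,x_2)$. The source has compact support in $t<0$.

Inside the forward cone, the fundamental solution is $c(t^2-x_1^2-\lambda_2^2x_2^2)^{-1/2}$, and $u\ge0$ there. So on $\{u\le1\}$, the function $\partial_t\phi$ is the integral of a nonnegative function. For $p\in\Omega$ and $q$ near $(-A-4,-4,0)$, the quadratic form at $p-q$ is comparable to $1+t$. Hence $\partial_t\phi\ge c\epsilon(1+t)^{-1/2}$ on $\Omega$.

Give $\psi$ the data $(0,\epsilon\varrho)$, so that it is supported in $|x|\le t+1$. Put $Y=\int\psi\,dx_2$. By Cauchy--Schwarz, $(\partial_t^2-\partial_1^2)Y\ge c\epsilon(1+t)^{-1}(\partial_tY)^2$ where $u\le1$. By d'Alembert's formula, $y(t)=(\partial_tY)(t,t)$ satisfies
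\[
y(t)\ge c\epsilon+c\epsilon\int_0^t\frac{y(s)^2}{1+s}\,ds .
\]
This forces blow up by the stated time.
\end{proof}

\subsection{Solutions with nonnegative coefficients}
In both cases of Theorem~\ref{thm:blow}, the matrix $a_1-a_2$ is not definite. So there is $\xi$ with $\Lambda_1(\xi)=\Lambda_2(\xi)=1$. In case (a), we choose it with $a_1\xi=a_2\xi$. Take linear coordinates $x=(x_1,x')$ with $x_1=x\cdot\xi$. Then the first column of $a_I$ is $(1,b_I)$ for some $b_I\in\R^{n-1}$, and
\begin{equation}\label{eq:normal}
|x|_I^2=x_1^2+q_I(x'-b_Ix_1)
\end{equation}
with $q_I$ a positive definite quadratic form. In case (a), $b_1=b_2$. By finite speed of propagation, a solution is determined in $\{x_1>t+c\}$ by its data on $\{x_1>c\}$.

Define
\[
v_1^I=(1-\Delta_I)^{-1}\varrho,\qquad v_k^I=k(k^2-\Delta_I)^{-1}[M^I]_k\quad(k\ge2),
\]
where $[M^I]_k$ is the coefficient of $z^k$ in $M^I(\sum_jz^jv_j)$. The resolvents have positive kernels, so every $v_k^I$ is nonnegative.

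For small $c$, the operators $k(k^2-\Delta_I)^{-1}$ are uniformly bounded in the algebra norm $\sup e^{c|x|}|\cdot|$. Expanding the recursion writes $v_k$ as a sum over at most $C^k$ trees, each with $k$ leaves $v_1$. Distributing derivatives over the leaves gives
\[
|\nabla^\sigma v_k|\le C_\sigma k^{|\sigma|}C^ke^{-c|x|},
\]
with $C$ independent of $\sigma$. Hence
\[
\Psi^I(t,x;\epsilon)=\sum_{k\ge1}\frac{(\epsilon e^t)^k}{k}\,v_k^I(x)
\]
converges in the Schwartz topology for $t\le1$ and small complex $\epsilon$. It solves \eqref{eq:mono} with the extra source $\epsilon e^t\varrho$.

Let $\psi(t,x;\epsilon)$ solve \eqref{eq:mono}, without that source, with the data of $\Psi$ at $t=0$. These are the data in Theorem~\ref{thm:blow}. We have $\psi=\Psi$ where $0\le t\le1$ and $x_1>t+1$. Put $V_k^I=e^{kx_1}v_k^I$.

\begin{lemma}\label{lem:pring}
Let $\epsilon>0$ be small, and suppose that $\psi(\cdot;\epsilon)$ exists on $[0,T]$ with $\partial_t\psi$ bounded. Then $\limsup_kV_k^I(x)^{1/k}\le e/\epsilon$ whenever $1<x_1\le T$.
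\end{lemma}
\begin{proof}
The solution lies in $C([0,T];H^3)\cap C^1([0,T];H^2)$. The nonlinearity is polynomial, $H^2$ is an algebra, and the linearized problem is uniquely solvable. By the holomorphic implicit function theorem, $\psi(\cdot;\epsilon')$ exists on $[0,T]$ for complex $\epsilon'$ near $\epsilon$, and is holomorphic in $\epsilon'$.

We have $\Psi(t+s,x;\epsilon)=\Psi(t,x;\epsilon e^s)$. By uniqueness in half spaces, it follows that
\[
\psi(t+s,x;\epsilon)=\psi(t,x;\epsilon e^s)\qquad\text{for }t\ge0,\quad0\le s\le s_0,\quad t+s<x_1-1 ,
\]
where $s_0>0$ does not depend on $t$. Thus $t\mapsto\partial_t\psi^I(t,x;\epsilon)$ is real analytic on $(0,x_1-1)$. For small $t$, it equals $\sum_kv_k^I(x)z^k$ with $z=\epsilon e^t$.

Pringsheim's theorem \cite[\S7.21]{Tit} states that a power series with nonnegative coefficients and finite radius of convergence $R$ is singular at $z=R$. So the radius of our series is at least $\epsilon e^{x_1-1}$, which is the claim.
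\end{proof}

\subsection{Lower bounds for the coefficients}
We now prove Theorem~\ref{thm:blow}. Let $\mathcal G_k^I$ be $e^{kx_1}$ times the kernel of $k(k^2-\Delta_I)^{-1}$. Dropping nonnegative terms in the recursion gives
\begin{equation}\label{eq:rec}
V^I_{dk}\ge\mathcal G^I_{dk}*M^I(V_k).
\end{equation}
The resolvent kernel is $cK_0(k|x|_I)$ for $n=2$, and $ce^{-k|x|_I}/|x|_I$ for $n=3$. With $m=(n-1)/2$, we thus have $\mathcal G_k^I\gtrsim k^{n-1}(1+k|x|_I)^{-m}e^{-k(|x|_I-x_1)}$. By \eqref{eq:normal}, for each fixed $C$,
\begin{align}
\mathcal G_k^I(x)&\gtrsim(k/x_1)^m&&\text{if }x_1\ge1\text{ and }|x'-b_Ix_1|\le C(x_1/k)^{1/2},\label{eq:far}\\
\mathcal G_k^I(x)&\gtrsim k^{n-1}&&\text{if }|x|\le C/k.\label{eq:near}
\end{align}
Note that $m(d-1)=1$. We shall twice use the following fact about positive sequences:
\begin{equation}\label{eq:iter}
\beta_{j+1}\ge Ad^{-j}\beta_j^d\ \text{ for all }j\quad\Longrightarrow\quad A^m\beta_j\ge(cA^m\beta_0)^{d^j}.
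\end{equation}
It follows by summing the inequalities for $d^{-j}\log(A^m\beta_j)$. The constant $c$ depends only on $d$.

\emph{Step 1: growth along the rays.} Let $L$ be large. We claim that for $k=d^j$ and $I=1,2$,
\begin{equation}\label{eq:claim}
V_k^I(x)\ge\beta_jx_1^{-m}\qquad\text{if }x_1\ge X_j\text{ and }|x'-b_Ix_1|\le(x_1/k)^{1/2}.
\end{equation}
Here $X_0=2$, $\beta_0=c$ and $\beta_{j+1}=cLd^{-j}\beta_j^d$. Writing $X_j'=\exp(Ld^{-j})X_j$, we set
\[
X_{j+1}=2X_j'\ \text{ in case (a)},\qquad X_{j+1}=d^j(X_j')^2\ \text{ in case (b)}.
\]
For $j=0$, the claim follows from \eqref{eq:far}.

Assume it for $j$. Then $M^I(V_k)\ge\beta_j^dy_1^{-dm}$ on the set
\[
X_j\le y_1\le X_j',\qquad|y'-b_Jy_1|\le(y_1/k)^{1/2},
\]
where $J$ is the index different from $I$. In case (a), this holds because $b_1=b_2$. In case (b), it holds because $M^I$ involves only $\psi^J$.

Let $x$ be as in \eqref{eq:claim} for $j+1$. Then $x_1-y_1\ge x_1/2$. Also $|b_I-b_J|y_1\lesssim(x_1/k)^{1/2}$, which is trivial in case (a) and follows from the choice of $X_{j+1}$ in case (b). So \eqref{eq:far} applies at $x-y$, and \eqref{eq:rec} gives
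\[
V_{dk}^I(x)\gtrsim\Big(\frac k{x_1}\Big)^m\beta_j^d\int_{X_j}^{X_j'}y_1^{-dm}\Big(\frac{y_1}k\Big)^mdy_1=Ld^{-j}\beta_j^d\,x_1^{-m}.
\]
This proves \eqref{eq:claim}. By \eqref{eq:iter}, $\beta_j\gtrsim L^{-m}(cL^m)^{k}$.

In case (a), $\log X_j\lesssim L+j$, and we fix the least $j$ with $d^j\ge L$. In case (b), $\log X_j\lesssim2^jL$, and we fix the least $j$ with $(3/2)^j\ge L$. In both cases, $k=d^j$ satisfies
\begin{equation}\label{eq:choice}
L\le k,\qquad\log X_j\lesssim k .
\end{equation}
Moreover, $k\lesssim L$ in case (a), and $k\lesssim L^3$ in case (b).

\emph{Step 2: growth at one point.} Let $x^*=CX_j(1,b_1)$, with $C$ large and fixed. By \eqref{eq:claim}, $V_k^1\ge\gamma_0:=c\beta_jX_j^{-m}$ on the ball of radius $1/k$ about $x^*$. In case (a), the same holds for $V_k^2$.

By \eqref{eq:rec}, \eqref{eq:near} and induction, $V_{kd^i}\ge\gamma_i$ on the ball of radius $1/(kd^i)$ about $x^*$, where $\gamma_{i+1}=ck^{-1}d^{-i}\gamma_i^d$. This holds for both components in case (a), and for alternating components in case (b). Now \eqref{eq:iter} and \eqref{eq:choice} give
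\[
\max_I\ \limsup_{l\to\infty}V_l^I(x^*)^{1/l}\ge(ck^{-m}\gamma_0)^{1/k}\ge cL^m ,
\]
with $c$ independent of $L$.

Choose $L=C\epsilon^{-(d-1)}$ with $C$ so large that $cL^m>e/\epsilon$. By Lemma~\ref{lem:pring}, $\partial_t\psi$ cannot stay bounded up to time $x_1^*\le e^{Ck}$. The upper bounds on $k$ give the stated values of $T_\epsilon$. This completes the proof of Theorem~\ref{thm:blow}.

\end{document}
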